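\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath}

\newcommand{\mpl}{M_{\rm Pl}}
\newcommand{\p}{\partial}
\newcommand{\hg}{\hat g}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Stability Limit on Spin-2 Backreaction and Sourced Gravitational Waves in Axion-$SU(2)$ Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The gravitational waves sourced by an axion-$SU(2)$ sector during inflation are limited by the backreaction of its spin-2 particles. This limit has so far been imposed by hand or located numerically. We derive it from the equations of homogeneous backreaction, without assuming that the backreaction is small or instantaneous. First, we obtain the retarded response of the spin-2 particles to the background. We then prove a necessary and sufficient condition for linear stability of the stationary solutions. It holds at large $\xi_A=g_A\psi/H$ in the chromo-natural regime, where the gauge field dominates over the kinetic energy of the axion. Stability is lost at a fold, and no oscillatory instability precedes it. For negligible axion inertia the backreaction parameter at the fold is $\mathcal{B}_A\simeq0.36\,\xi_A$, in place of the value $10^{-2}$ adopted by Maleknejad and Komatsu. Second, we obtain the asymptotically sharp bound $P_T^{\rm s}\lesssim335\,(\epsilon_A+\epsilon_\varphi)^2/\xi_A^6$ on the sourced tensor power. Finally, we give a formula without free parameters for the largest allowed gauge coupling, which reproduces the published numerical boundary to about 15\%.}

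\begin{document}
\maketitle

\section{Introduction}\label{intro}

An $SU(2)$ gauge field can keep a homogeneous and isotropic expectation value during inflation \cite{GF}, in particular when it is coupled to a rolling axion \cite{AW,DFF}. One helicity of its spin-2 perturbation is then amplified and sources chiral gravitational waves at linear order. The same particles act back on the axion and on the gauge field. The size of the signal therefore depends on how much backreaction the background can bear.

Maleknejad and Komatsu \cite{MK} computed the backreaction in closed form for a constant background. They required the induced current to be below one percent of the Hubble term in the gauge field equation, $\mathcal{B}_A<10^{-2}$, and concluded that the sourced tensor power cannot much exceed the vacuum one. Ishiwata, Komatsu and Obata \cite{IKO} inserted these formulae, as an instantaneous response, into the background equations. Their numerical scan showed that slow roll survives a much larger backreaction, and gave a fit for the largest gauge coupling. Iarygina et al.\ \cite{ISSB} evolved the modes and the background together. They found that the usual solution is destroyed when the backreaction becomes large, and that a different attractor takes its place. Perturbativity limits were obtained in \cite{DFMO,IK} and lie close to this boundary. Scalar perturbations were studied in \cite{PPU,Cielo}, and a related stability problem in flat space in \cite{AMK}.

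To our knowledge the boundary has not been derived analytically. A static calculation cannot settle it, because the particles respond with a delay. For an Abelian field this delay causes an oscillatory instability \cite{PS,vE}, whose onset need not coincide with that of strong backreaction \cite{Sobol,KS}. We borrow from these works the idea of linearizing about a stationary solution with the retarded Green's function, and apply it to the massless $SU(2)$ model.

We locate the stability boundary with the delay included, and derive from it the largest backreaction, tensor power and gauge coupling. The results concern the equations of homogeneous backreaction used in \cite{MK,IKO,ISSB,IK}, in de Sitter space and without the feedback of metric perturbations. They are proved for sufficiently large $\xi_A$. Our numerical constants are evaluations of closed formulae.

Section \ref{review} sets up the equations, and section \ref{stat} describes their stationary solutions. Section \ref{stab} contains the stability criterion. We apply it to gravitational waves in section \ref{gw} and to the parameter space in section \ref{par}, where we also examine the attractor of \cite{ISSB}. Section \ref{concl} concludes. The estimates used in the main text are proved in appendices \ref{appA}--\ref{appD}.

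\section{Review of theory}\label{review}

We consider
\begin{equation}
\mathcal{L}=-\frac14F^a_{\mu\nu}F^{a\mu\nu}-\frac{\lambda\varphi}{4f}F^a_{\mu\nu}\tilde F^{a\mu\nu}-\frac12(\p\varphi)^2-V(\varphi),\qquad \bar A^a_i=a\psi\,\delta^a_i .
\end{equation}
The Hubble rate $H$ and the slope $V_\varphi$ are held constant. We write $m$ for $\xi_A$ (also called $m_Q$) and $g$ for $g_A$, and define
\begin{equation}
m=\frac{g\psi}{H},\qquad \xi=\frac{\lambda\dot\varphi}{2fH},\qquad \hg=\frac{g^2}{12\pi^2},\qquad b=\frac{2g^2f^2}{3\lambda^2H^2},\qquad \eta=\frac{b}{m^2}.
\end{equation}
The parameter $b$ measures the inertia of the axion. For constant $\psi$, the contributions of the two background fields to $-\dot H/H^2$ are
\begin{equation}\label{eps}
\epsilon_A=(1+m^2)\frac{\psi^2}{\mpl^2},\qquad \epsilon_\varphi=3\eta\,\xi^2\frac{\psi^2}{\mpl^2}.
\end{equation}
With $N=Ht$, the background equations including backreaction are \cite{MK,IKO}
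\begin{align}
&\p_N^2m+3\p_Nm+2m(1+m^2)-2\xi m^2+J=0,\label{bg1}\\
&(\p_N+3)\Big(2b\xi+\frac23m^3-Q\Big)=-\frac{2g^2fV_\varphi}{3\lambda H^4}.\label{bg2}
\end{align}
Here $J$ is the induced current, with the sign of \cite{IKO}, and $Q$ comes from the Chern--Simons density of the particles. The backreaction parameter of \cite{MK} is $\mathcal{B}_A=J/m$.

\subsection{Tensor perturbations}

Let $x=k/(aH)$ and $z=\ln x$. We keep the amplified helicity and write its mode function as $B_+=(2\pi)^{-3/2}(x/2k)^{1/2}\,v(N,z)$. Neglecting the metric source as in \cite{MK}, we have for arbitrary $m(N)$ and $\xi(N)$
\begin{equation}\label{mode}
(\p_N-\p_z)^2v+\Omega^2v=0,\qquad \Omega^2=x^2-2\kappa x+\mu^2,
\end{equation}
where $\kappa=\xi+m$ and $\mu^2=2\xi m-\frac14$. Except in section \ref{beyond}, $\mu$ is real and positive. The sources are
\begin{equation}\label{JQ}
J=\hg(\xi M_1-M_2),\qquad Q=\hg(mM_1-M_2),\qquad M_p=\int_{-\infty}^{z_\Lambda}dz\,x^{p+2}|v|^2 .
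\end{equation}
For constant $m$ and $\xi$ the Bunch--Davies solution is
\begin{equation}\label{BD}
v=x^{-1/2}e^{\pi\kappa/2}\,W_{-i\kappa,i\mu}(-2ix).
\end{equation}

To define the sources in a time-dependent background we use a fixed physical cutoff, $z_\Lambda=\ln\Lambda$, above the tachyonic band. Each mode enters at $x=\Lambda$ in the state \eqref{BD} for the values of $m$ and $\xi$ at that time. For a constant background this agrees with the adiabatic subtraction of \cite{MK}, up to the unamplified terms that are dropped there. Our final formulae do not depend on $\Lambda$.

\section{Stationary particle production and backreaction}\label{stat}

A stationary solution has constant $m$ and $\xi$. Its late-time occupation number is \cite{MK}
\begin{equation}\label{n}
n=\frac{e^{2\pi\kappa}+e^{-2\pi\mu}}{2\sinh2\pi\mu}\simeq e^{2\pi(\kappa-\mu)} .
\end{equation}
We do not impose the usual relation $\xi=m+1/m$. By \eqref{bg1}, the departure from it measures the backreaction:
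\begin{equation}\label{Delta}
\Delta\equiv\xi-m-\frac1m,\qquad J=2m^2\Delta,\qquad \mathcal{B}_A=2m\Delta .
\end{equation}

Fix constants $R>1$, $L>8$, $b_0>0$ and $\eta_0<1/3$. We call a stationary solution with $m>0$ \emph{admissible} if
\begin{equation}\label{adm}
R^{-1}\le\nu\equiv\frac{\xi}{m}\le R,\qquad b_0\le b\le\eta_0m^2,\qquad 4\kappa\le\Lambda\le Lm .
\end{equation}
All limits below are for $m\to\infty$, uniformly in this class. Since $R$ is arbitrary, the class includes solutions in which $J$ is as large as the biggest term in \eqref{bg1}. For $\xi\simeq m$, the condition $\eta<1/3$ means $\epsilon_\varphi<\epsilon_A$.

Appendix \ref{appA} gives the moments in closed form and shows that
\begin{equation}\label{MI}
M_p=2n\,m^{p+1}\big[I_{p+1}(\nu)+O(m^{-2})\big],\qquad I_k(\nu)=\int_0^{y_-}\frac{y^k\,dy}{\sqrt{q(y)}} ,
\end{equation}
for $p=1,2$. Here $q=y^2-2(1+\nu)y+2\nu$, with roots $y_\pm=1+\nu\pm\sqrt{1+\nu^2}$. Each derivative with respect to $m$ or $\xi$ improves the error by a factor $1/m$. Since $y_-<\min(1,\nu)$, both $J$ and $Q$ are positive. Hence $\Delta>0$ and $\nu>1$ at large $m$.

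Two constants will appear throughout:
\begin{equation}
\alpha=(2-\sqrt2)\pi\simeq1.840,\qquad c_0=I_2(1)-I_3(1)=\frac{17\sqrt2}{3}-9\ln(1+\sqrt2)\simeq0.0815 .
\end{equation}
For bounded $\Delta$, equations \eqref{Delta} and \eqref{MI} give
\begin{equation}\label{Dn}
\Delta=c_0\,\hg\,m\,n\,[1+O(1/m)],\qquad \hg M_1=O(m).
\end{equation}

\section{Retarded response and stability}\label{stab}

\subsection{Characteristic function}

Perturb a stationary solution by $(\delta m,\delta\xi)\,e^{sN}$. Then
\begin{equation}
\delta\Omega^2=2(O_m\delta m+O_\xi\delta\xi)e^{sN},\qquad O_m=\xi-x,\qquad O_\xi=m-x .
\end{equation}
A mode now at $z$ was at $z'>z$ a time $z'-z$ earlier, and the retarded Green's function of \eqref{mode} is $\im[v(z')v^*(z)]$. It follows that $\delta|v|^2=(f_m\delta m+f_\xi\delta\xi)e^{sN}$, with
\begin{equation}\label{f}
f_j(z)=-2\int_z^\infty dz'\,K(z,z')\,O_j(x')\,e^{-s[\min(z',z_\Lambda)-z]},\qquad K=\im\big[v(z')^2v^*(z)^2\big].
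\end{equation}
The range $z'>z_\Lambda$ accounts for the change of the state in which the mode enters. Define the response functions
\begin{equation}\label{Pi}
\Pi_{ij}(s)=\hg\int_{-\infty}^{z_\Lambda}dz\,x^3O_i\,f_j,\qquad i,j\in\{m,\xi\}.
\end{equation}
They are analytic for $\re s>-1$ and real for real $s$. The amplitudes of the perturbed sources are
\begin{equation}
\delta J=\Pi_{mm}\delta m+(\hg M_1+\Pi_{m\xi})\delta\xi,\qquad \delta Q=(\hg M_1+\Pi_{\xi m})\delta m+\Pi_{\xi\xi}\delta\xi .
\end{equation}
Equations \eqref{bg1} and \eqref{bg2} have a nontrivial solution when
\begin{equation}\label{D}
D(s)\equiv(s^2+3s+\omega_0^2+\Pi_{mm})(2b-\Pi_{\xi\xi})+(\Xi-\Pi_{m\xi})(\Xi-\Pi_{\xi m})=0,
\end{equation}
where $\omega_0^2=2+6m^2-4\xi m$ and $\Xi=2m^2-\hg M_1$. We call a stationary solution \emph{stable} if $D$ has no zero with $\re s\ge0$.

One conclusion holds for every $m$ and every $b>0$. As $s\to+\infty$, dominated convergence gives $\Pi_{ij}\to0$, so that $D\to+\infty$. Therefore \emph{a solution with $D(0)<0$ has a growing mode}.

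\subsection{Stability criterion}

Our first main result is the converse, together with the location of the boundary. There are constants $m_*$ and $C$, depending only on $(R,L,b_0,\eta_0)$, such that every admissible solution with $m\ge m_*$ has the following properties.
\begin{itemize}
\item It is stable if and only if $D(0)>0$.
\item It is stable if $\Delta<\Delta_c-C/m$, and has a real growing mode if $\Delta>\Delta_c+C/m$, where
\end{itemize}
\begin{equation}\label{Dc}
\boxed{\;\Delta_c=\frac{1+\eta}{(3-\eta)(2-\sqrt2)\pi}\;}
\end{equation}
The largest stable backreaction is thus $\mathcal{B}_A=2m\Delta_c+O(1)$. Its leading term is $0.36\,m$ for $\eta\to0$.

The derivation uses four statements, which are proved in the appendices. From here on, $C$ and $c$ denote positive constants that may change from line to line.

\paragraph{(i) Zero frequency (appendix \ref{appB}).} At large $m$, $D(0)<0$ whenever $\Delta$ exceeds a fixed constant. For bounded $\Delta$,
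\begin{equation}\label{D0}
\frac{D(0)}{4m^4}=1+\eta-(3-\eta)\alpha\Delta+O(1/m).
\end{equation}

\paragraph{(ii) Limit of the response (appendix \ref{appC}).} For bounded $\Delta$, all four ratios $\Pi_{ij}(s)/J$ tend to $\alpha\cF(s)$, uniformly in $\re s\ge-1$. With $q=y^2-4y+2$ and $y_\pm=2\pm\sqrt2$,
\begin{equation}\label{F}
\cF(s)=\frac{2}{\alpha c_0}\int_{y_-}^{y_+}\frac{(y-1)\,y^{-s-1}}{\sqrt{-q}}\,dy\int_0^{y_-}\frac{(1-y)\,y^{s+2}}{\sqrt q}\,dy .
\end{equation}
The first integral describes the change of amplification in the tachyonic band, and the second the later redshift of the particles. The function $\cF$ is the Laplace transform of an integrable function of the delay. It therefore tends to zero as $|s|\to\infty$ in $\re s\ge0$. Also, $\cF(0)=1$.

\paragraph{(iii) High frequency (appendix \ref{appC2}).} Fix $\varepsilon>0$. For bounded $\Delta$, $\re s\ge0$ and $|s|^2\ge(8+\varepsilon)m^2$,
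\begin{equation}\label{HF}
|\Pi_{ij}|\le C\Big(\frac{m^3}{|s|^2}+e^{-cm}\Big),\qquad |\im\Pi_{ij}|\le C\Big(\frac{m^3(1+\re s)}{|s|^3}+e^{-cm}\Big).
\end{equation}

\paragraph{(iv) Zeros of the limit (appendix \ref{appD}).} For $0\le G\le1$, the function $1-G\cF(s)$ has no zero in $\re s\ge0$, except at $s=0$ when $G=1$. Moreover, $\cF'(0)<0$.

\subsection{Derivation of the criterion}

Statement (i) gives the sign of $D(0)$ on either side of $\Delta_c$. It remains to show that $D(0)>0$ implies stability at large $m$.

Suppose it does not. Then there is a sequence of admissible solutions with $m\to\infty$ and $D(0)>0$, each having a zero $s$ with $\re s\ge0$. By (i), we can pass to a subsequence on which $\eta$ converges and $\Delta/\Delta_c\to G\le1$. Choose $\varepsilon$ so that $(3+\varepsilon/2)\eta_0<1$, and put $Z=(s^2+3s)/(2m^2)$. By \eqref{Dn}, both $\omega_0^2$ and $\Xi$ equal $2m^2+O(m)$. On a further subsequence one of three cases holds.

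\emph{Case 1: $s$ is bounded.} By (ii), locally uniformly in $\re s>-1$,
\begin{equation}\label{Dlim}
\frac{D}{4m^4}\to(1+\alpha\Delta\cF)(\eta-\alpha\Delta\cF)+(1-\alpha\Delta\cF)^2=1+\eta-(3-\eta)\alpha\Delta\cF .
\end{equation}
This limit equals $(1+\eta)(1-G\cF)$. By (iv) we must have $G=1$ and $s\to0$. The limit then has a simple zero at the origin, with positive slope. By Hurwitz's theorem $D$ has exactly one zero in a small fixed disc about the origin. This zero is real, since non-real zeros come in pairs. On the real diameter of the disc $D$ is increasing, so $D(0)>0$ puts the zero at $s<0$. This is a contradiction.

\emph{Case 2: $|s|\to\infty$ and $|s|^2\le(8+\varepsilon)m^2$.} By (ii), $\Pi_{ij}/m^2\to0$. Also $|Z|\le4+\varepsilon/2+o(1)$. Hence
\begin{equation}
\frac{|D|}{4m^4}=|\eta Z+1+\eta|+o(1)\ge1-(3+\varepsilon/2)\eta_0+o(1)>0,
\end{equation}
which is again a contradiction.

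\emph{Case 3: $|s|^2\ge(8+\varepsilon)m^2$.} By \eqref{HF} and $\eta\ge b_0/m^2$,
\begin{equation}
0=\frac{D}{4m^4}=\eta Z\,[1+o(1)]+1+\eta+o(1).
\end{equation}
Thus $s^2=-2m^2(1+1/\eta)[1+o(1)]$. In particular, $|\im s|/|s|\to1$ and $|s|^2$ is of order $m^4/b$. The exponential terms in \eqref{HF} are then negligible, and $\Pi_{\xi\xi}/b=O(1/m)$. Write $D=0$ as
\begin{equation}
s^2+3s+\omega_0^2=-\Pi_{mm}-\frac{(\Xi-\Pi_{m\xi})(\Xi-\Pi_{\xi m})}{2b-\Pi_{\xi\xi}} .
\end{equation}
The right side is real for real $\Pi_{ij}$. Its derivatives with respect to the $\Pi_{ij}$ are $O(m^4/b^2)=O(|s|^4/m^4)$. Taking the imaginary part and using \eqref{HF}, we get
\begin{equation}
(3+2\re s)\,|\im s|\le\frac{C}{m}\,(1+\re s)\,|s| .
\end{equation}
This is impossible at large $m$, and the criterion is proved.

Some restriction on $\eta$ is necessary. The limit \eqref{Dlim} holds for any fixed $\eta$, and $\cF(2)<0$ by \eqref{fact}. For $\eta>3$ and a large enough fixed $\Delta$, we therefore have $D(0)>0$ but $D(2)<0$. Such a solution passes the static test and is nevertheless unstable.

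\section{Gravitational waves}\label{gw}

For constant $m$ and $\xi$, and to leading order in $\psi/\mpl$, the sourced tensor power is \cite{MK}
\begin{equation}
P_T^{\rm s}=\Big(\frac{H}{\pi\mpl}\Big)^2\Big(\frac{\psi}{\mpl}\Big)^2e^{\pi\kappa}|\mathcal{G}_+|^2 .
\end{equation}
The amplitude $\mathcal{G}_+$ is computed for general $\kappa$ and $\mu$ in appendix E of that paper. For bounded $\Delta$ the closed form given there reduces to
\begin{equation}
\mathcal{G}_+=\frac{\pi}{\cosh(\pi\mu)\,\Gamma(i\kappa)}\bigg[-\frac i2+\frac{m\,\Gamma(i\kappa)^2}{\Gamma(\frac12+i\kappa-i\mu)\,\Gamma(\frac12+i\kappa+i\mu)}+O(1/m)\bigg].
\end{equation}
By Stirling's formula, the second term in the bracket has modulus $\frac12+O(1/m)$. Its phase relative to the first term is
\begin{equation}
2\Theta=(4\ln2-y_+\ln y_+-y_-\ln y_-)\,m+O(1)\simeq-1.11\,m+O(1).
\end{equation}
Hence $e^{\pi\kappa}|\mathcal{G}_+|^2=4\pi mn\,[\cos^2\Theta+O(1/m)]$. We now use $H=g\psi/m$ and eliminate $g^2n$ with \eqref{Dn}. The exponential amplification drops out:
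\begin{equation}\label{PT}
P_T^{\rm s}=\frac{48\pi}{c_0}\,\Delta\,\frac{\epsilon_A^2}{m^6}\,\big[\cos^2\Theta+O(1/m)\big].
\end{equation}

A stable solution has $\Delta\le\Delta_c+O(1/m)$. For $\eta\le1/3$ we have $3\alpha\Delta_c\le1+3\eta$, and \eqref{eps} gives $\epsilon_A+\epsilon_\varphi=(1+3\eta)\,\epsilon_A\,[1+O(1/m)]$. Every stable admissible solution therefore obeys
\begin{equation}\label{bound}
\boxed{\;P_T^{\rm s}\le\Big[\frac{16\pi}{\alpha c_0}+O(1/m)\Big]\frac{(\epsilon_A+\epsilon_\varphi)^2}{m^6},\qquad \frac{16\pi}{\alpha c_0}\simeq335\;}
\end{equation}
This is our second main result. It has the following features.
\begin{itemize}
\item No tolerance on the backreaction enters, and $g$, $H$, $f$ and $\lambda$ do not appear explicitly.
\item The constant cannot be lowered. Any large $m$ and bounded $\Delta>0$ is realized, by choosing $g$ from \eqref{bg1} and $V_\varphi$ from \eqref{bg2}. Take $b$ fixed, $\Delta$ just below $\Delta_c-C/m$, and a sequence $m\to\infty$ on which $\cos^2\Theta=1$. These solutions are stable and approach equality in \eqref{bound}.
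\item At given $m$ and $\epsilon_A$, the envelope of \eqref{PT} is proportional to $\mathcal{B}_A$. For small $\eta$, stability thus allows about $36\,m$ times more power than the condition $\mathcal{B}_A<10^{-2}$.
\end{itemize}

\section{Constraints on the parameter space}\label{par}

\subsection{The largest gauge coupling}

Let $b$ be fixed. We parametrize the slope $V_\varphi$ by the value $m_0\gg1$ that $m$ would take without backreaction. Using $J=2m^2\Delta$, the stationary axion equation becomes
\begin{equation}\label{ax}
b\xi+\frac{m^3}{3}-m^2\Delta\,\frac QJ=b\Big(m_0+\frac1{m_0}\Big)+\frac{m_0^3}{3}.
\end{equation}
This equation does not contain $g$. It determines $m$ as a function of $\Delta$, after which \eqref{Delta} determines $g$.

The quantity $m^kI_k(\xi/m)$ is symmetric in $m$ and $\xi$, so $I_k'(1)=kI_k(1)/2$. Put $\beta=I_2(1)/c_0\simeq2.015$, where $I_2(1)=5\ln(1+\sqrt2)-3\sqrt2$. For bounded $\Delta$, and up to $O(m^{-2})$,
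\begin{gather}
\frac QJ=1-\frac{\beta\Delta}{m},\qquad \nu I_2-I_3=c_0\Big[1+\frac{(3+\beta)\Delta}{2m}\Big],\\
\ln n=\alpha\kappa+\frac{\pi(1+2\Delta^2)}{4\sqrt2\,m}.
\end{gather}
Equation \eqref{ax} gives $m=m_0+\Delta+(1-\beta)\Delta^2/m_0+O(m_0^{-2})$. Inserting these expansions into $J=2m^2\Delta$, we obtain
\begin{align}
\hg&=\frac{\Delta\,e^{-3\alpha\Delta}}{c_0m_0}\exp\Big[-2\alpha m_0-\frac{c_1(\Delta)}{m_0}+O(m_0^{-2})\Big],\label{branch}\\
c_1(\Delta)&=\frac{5+\beta}{2}\Delta+\alpha\big[1+2(1-\beta)\Delta^2\big]+\frac{\pi(1+2\Delta^2)}{4\sqrt2}.
\end{align}
The factor $e^{-3\alpha\Delta}$ displays the mechanism. Backreaction raises $m$ by $\Delta$ and $\xi$ by $2\Delta$, and both shifts increase the particle production.

As $\Delta$ grows from zero, $g$ rises from zero to a maximum at $\Delta=1/(3\alpha)+O(1/m_0)$. By \eqref{Dc}, this fold is where stability is lost. Since $c_1(1/3\alpha)\simeq2.94$, the largest coupling with a stable admissible solution is
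\begin{equation}\label{gmax}
\boxed{\;g_{\max}=\frac{2\pi}{\sqrt{e\,\alpha c_0\,m_0}}\exp\Big[-\alpha m_0-\frac{c_1(1/3\alpha)}{2m_0}+O(m_0^{-2})\Big]\simeq\frac{9.84}{\sqrt{m_0}}\,e^{-1.840\,m_0-1.47/m_0}\;}
\end{equation}

Table \ref{tab} compares this formula with the fit of \cite{IKO} for their case (a) and $\lambda=100$, which is $\ln g_{\max}=0.000351\,m_0^2-1.89\,m_0+1.29$. For $g=0.011$, equation \eqref{gmax} puts the fold at $m_0\simeq3.1$. At this coupling, ref.~\cite{ISSB} found that a run with $m_0=2.44$ stays on the usual solution, while runs with $m_0\ge3.29$ leave it. These comparisons suggest that the expansion is useful down to $m_0\simeq3$, although our proof does not establish this.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$m_0$ & 3 & 4 & 5 & 6\\
\hline
Equation \eqref{gmax} & $1.39\times10^{-2}$ & $2.16\times10^{-3}$ & $3.31\times10^{-4}$ & $5.03\times10^{-5}$\\
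Fit of \cite{IKO} & $1.26\times10^{-2}$ & $1.90\times10^{-3}$ & $2.88\times10^{-4}$ & $4.37\times10^{-5}$\\
\hline
\end{tabular}
\caption{The largest gauge coupling that allows a stable solution.}\label{tab}
\end{table}

At the fold, the ratio of $J$ to the classical term $2m(1+m^2)$ is only about $0.18/m$. The instability thus begins parametrically before the backreaction is strong in the sense of \cite{IK}. Similarly, the parameter $\mathcal{I}=3Q/(2m^3)$ of \cite{IKO} equals $1/(\alpha m)$ at the fold, to leading order. Their condition $\mathcal{I}<0.1$ is therefore not sufficient at large $m$.

\subsection{Beyond the fold}\label{beyond}

Past the boundary, the numerical solutions of \cite{ISSB} approach a state with $m<0$ and $\xi\simeq-1/m$, sustained by frozen superhorizon modes. This state lies outside the class \eqref{adm}, so it could offer a way around \eqref{bound}. Whether it survives in the nonlinear theory was left open in \cite{ISSB,IK}. We give two obstructions.

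First, write the superhorizon field as $gA^a_i=aH(m\delta_{ai}+T_{ai})$, with $T$ constant in time, symmetric and traceless. Then $\Sigma\equiv\langle T_{ij}T_{ij}\rangle=3\hg M_1$, and $M_2$ is negligible. At $\xi=-1/m$, equation \eqref{bg1} gives $\Sigma=12m^2+6m^4$. Up to signs, and in units of $H^2/g$, the electric field is the matrix $m+T$ and the magnetic field is its cofactor matrix. To second order in $T$, which is the order kept in the backreaction equations,
\begin{equation}
\langle E^2\rangle=3m^2+\Sigma,\qquad \langle B^2\rangle=3m^4,\qquad |\langle E\cdot B\rangle|=\Big|3m^3-\frac32m\Sigma\Big| .
\end{equation}
It follows that
\begin{equation}
\frac{\langle E\cdot B\rangle^2}{\langle E^2\rangle\langle B^2\rangle}=\frac{(5+3m^2)^2}{5+2m^2}\ge5 .
\end{equation}
This violates the Cauchy--Schwarz inequality for every $m$ and $g$. No real field configuration has these averages.

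Second, consider any classical solution of the full nonlinear axion--Yang--Mills equations in this spacetime, either periodic or statistically homogeneous. With $\rho=(E^2+B^2)/2$, Poynting's theorem gives
\begin{equation}
(\p_N+4)\langle\rho\rangle=\pm2\langle\xi\,E\cdot B\rangle\le2\,\xi_{\max}\langle\rho\rangle ,
\end{equation}
where $\xi_{\max}$ bounds $|\xi|$ at all points and times. For $\xi_{\max}<2$, the energy of the gauge field decays at least as fast as $a^{-(4-2\xi_{\max})}$. The value $2$ is familiar for isotropic backgrounds \cite{Domcke}, but this argument assumes no isotropy. For $|m|>1/2$, the attractor therefore has no classical nonlinear counterpart with the same axion velocity.

\section{Conclusion}\label{concl}

We have replaced the requirement of small backreaction by a criterion derived from the equations of motion. At large $\xi_A$ in the chromo-natural regime, a stationary solution is stable if and only if its static determinant is positive, even though the particles respond with a delay. This fixes the largest backreaction [eq.~\eqref{Dc}], the largest sourced tensor power [eq.~\eqref{bound}] and the largest gauge coupling [eq.~\eqref{gmax}]. We also showed that the second-order field averages of the known attractor beyond the fold cannot be realized by any real gauge field.

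The analysis has several limits. We have not computed $m_*$, so at a given moderate $\xi_A$ only the instability for $D(0)<0$ is proved. Stability refers to linear homogeneous perturbations of stationary solutions. Transient bursts, Higgsed models and the full stability region for $\eta\ge1/3$ are not covered, and constraints from scalar perturbations \cite{PPU} must be imposed separately.

Finally, the equations of homogeneous backreaction omit the self-interactions of the spin-2 particles. At the fold, the variance of the fluctuation relative to the background is $\hg M_1/m^2\simeq0.7/m$ for small $\eta$. This is small, but the amplification exponent is of order $m$. Self-interactions may therefore change our constants by factors of order one, in line with \cite{DFMO}. Including them in $D(s)$ is the natural next step.

\appendix

\section{Stationary moments}\label{appA}

The closed form of $M_1$ and $M_2$ is due to \cite{MK}. We give a short derivation that also controls the cutoff terms. The symbol $\doteq$ denotes equality up to terms that are bounded by a power of $m$, together with their first derivatives in $m$ and $\xi$. Boundary terms at $z_\Lambda$ are of this kind, because the mode has not yet been amplified there.

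As $z\to-\infty$, equation \eqref{BD} gives $v\to\mu^{-1/2}(A_+e^{i\mu z}+A_-e^{-i\mu z})$, with $|A_+|^2=n+1$ and $|A_-|^2=n$. The phase of $A_\pm$ depends on $\kappa$ only through the factor $1/\Gamma(\frac12+i\kappa\mp i\mu)$. Differentiating the mode equation at fixed $\mu$ gives
\begin{equation}
\p_z\big(\p_\kappa v\,\p_zv^*-v^*\p_z\p_\kappa v\big)=-2x|v|^2 .
\end{equation}
Integrating, we find $M_{-1}\doteq(n+1)\p_\kappa\arg A_+-n\,\p_\kappa\arg A_-$. In terms of the digamma function,
\begin{equation}\label{Mm1}
M_{-1}\doteq n\re\Big[\psi^{(0)}\big(\tfrac12+i\kappa+i\mu\big)-\psi^{(0)}\big(\tfrac12+i\kappa-i\mu\big)\Big].
\end{equation}

By \eqref{mode}, the function $X=|v|^2$ obeys
\begin{equation}\label{third}
\mathcal{D}^3X+4\Omega^2\mathcal{D}X+2(\mathcal{D}\Omega^2)X=0,\qquad \mathcal{D}=\p_N-\p_z .
\end{equation}
In the stationary case we integrate this against $1$, $x$ and $x^2$. Only the first integral has a boundary term at $z=-\infty$, where $\p_z^2X+4\Omega^2X\to4\mu(2n+1)$. The results are
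\begin{equation}\label{rec}
\begin{gathered}
M_0\doteq\kappa M_{-1}-2\mu n,\qquad 2M_1\doteq3\kappa M_0-(\mu^2+\tfrac14)M_{-1},\\
3M_2\doteq5\kappa M_1-2(\mu^2+1)M_0 .
\end{gathered}
\end{equation}

Now $\re\psi^{(0)}(\frac12+iu)=\ln u+O(u^{-2})$, an expansion that may be differentiated. Also $\kappa-\mu\ge cm$, so $n$ is exponentially large. On the other hand,
\begin{equation}
2I_0=\ln\frac{1+\nu+\sqrt{2\nu}}{1+\nu-\sqrt{2\nu}},
\end{equation}
and integration of $d(y^k\sqrt q)/dy$ gives
\begin{equation}
(k+1)I_{k+1}=(2k+1)(1+\nu)I_k-2\nu kI_{k-1}-\delta_{k0}\sqrt{2\nu}.
\end{equation}
These are \eqref{Mm1} and \eqref{rec} with the terms of relative order $m^{-2}$ removed. This proves \eqref{MI}.

\section{Sign of the static determinant}\label{appB}

Let $E_1=J-2m^2\Delta$ and $E_2=2b\xi+\frac23m^3-Q$, regarded as functions of $(m,\xi)$ at fixed $g$. Then $D(0)=\p(E_1,E_2)/\p(m,\xi)$. On $E_1=0$, this Jacobian is unchanged if we replace $E_2$ by
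\begin{equation}
E_2+\frac QJE_1=2b\xi+2m^3\Big[\frac13-\sigma(\nu)+O(m^{-2})\Big],\qquad \sigma=\frac{(\nu-1)(1-\bar y)}{\nu-\bar y},\qquad \bar y=\frac{I_3}{I_2}.
\end{equation}
From \eqref{n} and \eqref{MI}, $\p_j\ln J=2\pi a_j+O(1/m)$, with $a_\xi=1-1/\sqrt{2\nu}$ and $a_m=1-\sqrt{\nu/2}$. With a prime denoting $d/d\nu$, we obtain
\begin{equation}\label{D0full}
\frac{D(0)}{4m^4}=(1+2\pi a_m\Delta)(\eta-\sigma')+(1-2\pi a_\xi\Delta)(1-3\sigma+\nu\sigma')+O\Big(\frac{1+\Delta}{m}\Big).
\end{equation}
For bounded $\Delta$ we have $\nu=1+O(1/m)$. Since $\sigma(1)=0$ and $\sigma'(1)=1$, this gives \eqref{D0}.

The coefficient of $\Delta$ in \eqref{D0full} is $-2\pi\mathcal{S}$, where
\begin{equation}
\mathcal{S}=a_\xi(1-3\sigma+\nu\sigma')+a_m(\sigma'-\eta).
\end{equation}
We now show that $\mathcal{S}>0$ for all $\nu\ge1$ and $0\le\eta\le1/3$. By compactness $\mathcal{S}$ then has a positive lower bound for $\nu\le R$, which completes statement (i).

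Put $d=\nu-1$, $p=1-y_-=\sqrt{1+\nu^2}-\nu$ and $\bar p=1-\bar y$. Then
\begin{equation}
2pd=1-2p-p^2,\qquad -2p^2\le p'<0,\qquad p\le\frac1{2\nu}.
\end{equation}
The ratio $\theta=\bar y/y_-$ is the mean of $u\in(0,1)$ with weight $u^2(1-u)^{-1/2}(1-uy_-/y_+)^{-1/2}$. This mean increases with $y_-/y_+$, starting from $6/7$. The ratio $y_-/y_+=p(1-p)/(1+p)$ decreases with $\nu$, starting from $3-2\sqrt2$. Hence $\theta'\le0$ and $\theta\ge6/7$. Bounding the last factor of the weight gives $1-\theta\ge\frac17\sqrt{2\sqrt2-2}>\frac18$. Since $\bar p=1-\theta+\theta p$,
\begin{equation}
\frac{1+7p}{8}\le\bar p\le\frac{1+6p}{7},\qquad \bar p\,'\ge-\frac74p^2 .
\end{equation}
From $\sigma=d\bar p/(d+\bar p)$ we obtain
\begin{equation}
\sigma'\ge\frac{\bar p^2-\frac74p^2d^2}{(d+\bar p)^2},\qquad
\frac1\sigma\ge\frac{3}{3-6p}+\frac{7}{1+6p}-1\ge\frac{(\sqrt3+\sqrt7)^2}{4}-1>\frac{15}{4}.
\end{equation}
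The second chain uses the Cauchy--Schwarz inequality and gives $1-3\sigma>1/5$. There are three ranges.
\begin{itemize}
\item For $1\le\nu\le5/4$, we have $a_m>0$, $d\le1/4$, $p>0.35$ and $\bar p>0.43$. Using $p\le\bar p$, we get $\sigma'\ge(0.43/0.68)^2(1-7/64)>1/3\ge\eta$. Both terms of $\mathcal{S}$ are positive.
\item For $5/4\le\nu\le2$, we have $\bar p>0.33$ and $pd<0.24$, so $\sigma'>0$. Also $a_\xi>0.36$ and $0\le a_m<0.21$. Hence $\mathcal{S}>a_\xi/5-a_m/3>0$.
\item For $\nu\ge2$, we have $a_m\le0$ and $0<\nu a_\xi+a_m\le\nu a_\xi$. Thus $\mathcal{S}>a_\xi[\frac15+\min(0,\nu\sigma')]$. Finally, $\nu\sigma'\ge-(\frac74-d^{-2})/[4(1+d)]>-\frac15$ for $d\ge1$.
\end{itemize}

\section{Computation of the response}\label{appC}

\subsection{Uniform limit}

Let $\Delta$ be bounded and put $y=x/m$. Then $\Omega^2/m^2\to q=y^2-4y+2$. There are two simple turning points, and $\Omega\to\mu$ exponentially as $z\to-\infty$. Define
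\begin{equation}
S(z)=\int_z^\infty dz'\sqrt{\max(-\Omega^2,0)} .
\end{equation}
Below the tachyonic band, $S=\pi(\kappa-\mu)$ and $e^{2S}=n[1+o(1)]$.

Choose the constant phase of $v=U+iV$ so that $V$ vanishes at the lower turning point. The Wronskian of $U$ and $V$ is one, so $V$ is small where $U$ is large. The Liouville--Green and uniform Airy approximations \cite{Olver} give, for all $z$,
\begin{equation}\label{env}
|U|\le C|\Omega|^{-1/2}e^{S},\qquad |V|\le C|\Omega|^{-1/2}e^{-S}.
\end{equation}
On compact sets of $y$ that avoid $0$ and $y_\pm$, they give, up to an overall sign,
\begin{equation}\label{wkb}
\begin{aligned}
y>y_+:&\quad U+iV\simeq\Omega^{-1/2}e^{i\vartheta},\\
y_-<y<y_+:&\quad U\simeq|\Omega|^{-1/2}e^{S},\qquad V\simeq\tfrac12|\Omega|^{-1/2}e^{-S},\\
y<y_-:&\quad U\simeq2\sqrt n\,\Omega^{-1/2}\sin\vartheta .
\end{aligned}
\end{equation}
Here $\p_z\vartheta=\Omega$, and the errors are $o(1)$ relative to the envelopes \eqref{env}.

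In this subsection a prime means evaluation at $z'$. The kernel is $K=2(UV'-VU')(UU'+VV')$. Since $S$ is non-increasing, \eqref{env} implies
\begin{equation}\label{Kb}
|K|\le\frac{C\,e^{2S(z)}}{|\Omega\,\Omega'|}\qquad(z\le z').
\end{equation}
For $x\ge\Lambda$ we have $v=\Omega^{-1/2}e^{i\vartheta}[1+O(1/x)]$. One integration by parts then gives $\int_{z_\Lambda}^\infty v^2O_j\,dz=O(1/m)$. The range $z'>z_\Lambda$ therefore contributes $O(1/m)$ to $\Pi_{ij}/J$.

On the remaining range $|O_j|\le Cm$. For $\re s\ge0$ it follows that $|f_j|\le C(1+|\ln y|)e^{2S}/|\Omega|$, and hence
\begin{equation}\label{apriori}
\int dz\,x^3|f_j|\le CM_1,\qquad \int_{y>0.7}dz\,x^3|f_j|\le Ce^{-cm}M_1 .
\end{equation}
For $-1\le\re s<0$ the bound on $f_j$ has an extra factor $C/y$, which the weight $y^3$ absorbs.

The singularities in \eqref{Kb} are integrable. Small neighbourhoods of $y=0$ and of the turning points, in either variable, thus contribute arbitrarily little to $\Pi_{ij}/J$. This is uniform in $s$ and in large $m$. The rest of the region $y>y_-$ is exponentially suppressed. We are left with compact sets in which $y<y_-$. There \eqref{wkb} gives
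\begin{equation}\label{Kas}
K\simeq\frac{2n}{|\Omega\,\Omega'|}\times
\begin{cases}
(1-\cos2\vartheta)\sin2\vartheta', & y'>y_+,\\
1-\cos2\vartheta, & y_-<y'<y_+,\\
\sin2(\vartheta'-\vartheta)-\sin2\vartheta'+\sin2\vartheta, & y'<y_- .
\end{cases}
\end{equation}
In the last line we used the Green's function $UV'-VU'\simeq\sin(\vartheta'-\vartheta)/\sqrt{\Omega\Omega'}$.

Every term except the $1$ in the second line oscillates in at least one variable. On our compact sets $|\p_z^2\vartheta|\ge cm$. The phase $\im s\,(z'-z)$ does not affect this second derivative, and the factor $e^{-\re s\,(z'-z)}$ is bounded and monotonic. By van der Corput's second derivative test \cite{Stein}, each oscillating term contributes $O(m^{-1/2})$ to $\Pi_{ij}/J$, uniformly in $s$.

In the surviving term we use $O_j\simeq m(1-y)$, $e^{-s(z'-z)}=(y/y')^s$ and $J\simeq2\hg nm^3c_0$. The double integral factorizes and gives $\alpha\cF(s)$. This proves statement (ii).

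\subsection{High frequencies}\label{appC2}

Linearizing \eqref{third} gives
\begin{align}
\mathsf{L}f_j&=8O_j\p_zX-4(sO_j-\p_zO_j)X,\label{lin}\\
\mathsf{L}&=(s-\p_z)^3+4\Omega^2(s-\p_z)-2(\p_z\Omega^2).
\end{align}
For $x\le m$ we have $|\Omega^2|\le[2+o(1)]m^2$. If $|s|^2\ge(8+\varepsilon)m^2$, it follows that $|s^2+4\Omega^2|\ge c|s|^2$ in this range. The transpose of $\mathsf{L}$ is $s(s^2+4\Omega^2)+\mathsf{R}$. Here $\mathsf{R}$ is a differential operator whose coefficients, with all their derivatives, are $O(|s|^2)$.

Call a smooth function $P(z)$ a \emph{weight of size} $\delta$ if it is supported in $x\le m$ and $|\p_z^kP|\le C_k\,\delta\,x^3$ for all $k$. Then $h=P/[s(s^2+4\Omega^2)]$ has size $\delta/|s|^3$, and $\mathsf{R}h$ has size $\delta/|s|$. Multiplying \eqref{lin} by $h$ and integrating by parts, we obtain
\begin{equation}
\int Pf_j\,dz=-4\int\frac{P\,O_jX}{s^2+4\Omega^2}\,dz-\int(\mathsf{R}h)f_j\,dz+O\Big(\frac{\delta\,mM_1}{|s|^3}\Big).
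\end{equation}
The first term on the right is $O(\delta\,mM_1/|s|^2)$. Apply the identity twice more to the second term. This leaves a weight of size $\delta/|s|^3$, which we bound with \eqref{apriori}. The second term is therefore also $O(\delta\,mM_1/|s|^3)$.

Now take $P=\chi(y)\,x^3O_i$, where $\chi$ is smooth, equal to one for $y\le0.7$ and zero for $y\ge1$. This is a weight of size $m$. Using \eqref{apriori} for the remainder, and $\hg M_1=O(m)$, we find
\begin{equation}
\Pi_{ij}=-4\hg\int dz\,\frac{\chi\,x^3O_iO_jX}{s^2+4\Omega^2}+O\Big(\frac{m^3}{|s|^3}\Big)+O(e^{-cm}).
\end{equation}
The first term is $O(m^3/|s|^2)$. Its numerator is real, so its imaginary part is $O(m^3|\im s^2|/|s|^4)=O(m^3\re s/|s|^3)$. This proves statement (iii).

\section{Zeros of the limiting characteristic function}\label{appD}

We first factorize $\cF$. For $q=y^2-4y+2$,
\begin{equation}
\frac{d}{dy}\big(y^k\sqrt{|q|}\big)=y^{k-1}\bigg[(k+1)\sqrt{|q|}+\frac{2(y-1)\operatorname{sgn}q}{\sqrt{|q|}}\bigg].
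\end{equation}
Take $k=-s$ and $k=s+3$. The two integrals in \eqref{F} become, respectively,
\begin{equation}
\frac{1-s}{2}\int_{y_-}^{y_+}\sqrt{-q}\;y^{-s-1}dy\qquad\text{and}\qquad\frac{s+4}{2}\int_0^{y_-}\sqrt q\;y^{s+2}dy .
\end{equation}
Substitute $y=\sqrt2\,e^u$ in the first and $y=y_-u$ in the second. With $\ell=\ln(1+\sqrt2)$ and $w=(\sqrt2-1)/2$, we obtain
\begin{equation}\label{fact}
\cF(s)=(1-s)\,e^{-\ell s}\,\phi(s)\,\gamma(s)\,\frac{h(s)}{h(0)},
\end{equation}
where
\begin{align}
\phi(s)&=\frac2\alpha\int_{-\ell}^{\ell}du\,e^{(\frac12-s)u}\sqrt{\sqrt2-\cosh u},\label{phi}\\
\gamma(s)&=\frac{(s+4)\,\Gamma(s+3)\,\Gamma(\frac92)}{8\,\Gamma(s+\frac92)}=\frac{1+s/4}{1+s/3}\prod_{k\ge0}\frac{1+s/(k+\frac92)}{1+s/(k+4)},\\
h(s)&=\sum_{k\ge0}\binom{1/2}{k}\frac{(\frac32)_k}{(s+\frac92)_k}\,w^k .
\end{align}
We bound these factors at $s=i\omega$ with $\omega>0$. All phases are continued from zero at $\omega=0$.

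\paragraph{The factor $h$.} Termwise estimates give
\begin{equation}
|h-1|\le\frac{1-\sqrt{1-w}}{3}<0.04,\qquad |h'|\le\frac{w}{27\sqrt{1-w}}<0.009 .
\end{equation}
Thus $|\arg h|\le0.01\,\omega$. Also $h(0)>1$, because it is an average of $\sqrt{1+w(1-u)}$ over $0<u<1$.

\paragraph{The factor $\gamma$.} The product shows that $|\gamma|$ decreases with $\omega$, and that $0<-\arg\gamma<\arctan(\omega/3)$. From the Gamma functions,
\begin{equation}
|\gamma(i\omega)|^2=\frac{\Gamma(\frac92)^2}{64}\,\frac{\omega\coth(\pi\omega)\,(1+\omega^2)(4+\omega^2)(16+\omega^2)}{\prod_{k=0}^3[(k+\frac12)^2+\omega^2]} .
\end{equation}
This is below $0.56$ at $\omega=3.4$. Hence $|\gamma|<0.75$ for $\omega\ge3.4$.

\paragraph{The phase of $\phi$.} By the Mehler--Dirichlet formula \cite{HTF}, $\phi$ is proportional to the Legendre function $P^{-1}_{-s}(\cosh\ell)$. Thus $\phi={}_2F_1(s,1-s;2;-w)$. As a function of $\zeta=s(s-1)$ it is entire of order $1/2$, and $\phi=1+w\zeta/2+\dots$.

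The function $Y(u)=\sqrt{\sinh u}\,P^{-1}_{-s}(\cosh u)$ vanishes at $u=0$ and obeys
\begin{equation}
-\frac{d^2Y}{du^2}+\Big(\frac14+\frac{3}{4\sinh^2u}\Big)Y=-\zeta\,Y .
\end{equation}
The zeros of $\phi$ are therefore at $\zeta=-\lambda_k$, where the $\lambda_k$ are the Dirichlet eigenvalues of this operator on $(0,\ell)$. Since $\sinh^{-2}u>u^{-2}-\frac13$, comparison with Bessel's equation gives $\lambda_k>j_{1,1}^2/\ell^2>18.8$. Here $j_{1,1}\simeq3.832$ is the first zero of the Bessel function of order one. Hadamard's theorem gives $\phi=\prod_k(1+\zeta/\lambda_k)$, with $\sum_k1/\lambda_k=w/2$. For $0<\omega\le3.4$,
\begin{equation}
0<-\arg\phi=\sum_k\arctan\frac{\omega}{\lambda_k-\omega^2}\le\frac{\omega w/2}{1-\omega^2/18.8}<0.92 .
\end{equation}

\paragraph{The modulus of $\phi$.} The integrand of \eqref{phi} is analytic in $|\re u|<\ell$. Deform the contour to the rays $u=\pm\ell-i\tau$ with $\tau>0$. On these rays
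\begin{equation}
|\sqrt2-\cosh u|=2|\sin(\tau/2)|\sqrt{1+\sin^2(\tau/2)}\le\tau\,(1+\tau^2/16)^2 .
\end{equation}
For $\omega\ge3.4$ it follows that
\begin{equation}
|(1-i\omega)\,\phi(i\omega)|\le\frac{2\sqrt\pi\cosh(\ell/2)}{\alpha}\,\frac{\sqrt{1+\omega^2}}{\omega^{3/2}}\Big(1+\frac{15}{64\,\omega^2}\Big)<1.23 .
\end{equation}

\paragraph{Combining the bounds.} For $0<\omega\le3.4$, the phases of the five factors in \eqref{fact} give
\begin{equation}\label{phase}
(\ell-0.01)\,\omega<-\arg\cF(i\omega)<1.29+3.00+0.92+0.85+0.04<2\pi .
\end{equation}
So $\cF(i\omega)$ is not a positive real number in this range. For $\omega\ge3.4$,
\begin{equation}
|\cF(i\omega)|<1.23\times0.75\times1.04<1 .
\end{equation}
Negative $\omega$ follows by complex conjugation. Hence, for $0\le G\le1$, the function $1-G\cF$ vanishes on the imaginary axis only at $s=0$ with $G=1$.

At $G=0$ there are no zeros in the right half-plane. While $G<1$, none can enter through the imaginary axis or from infinity. By Hurwitz's theorem, there are also none in the open half-plane at $G=1$. Finally, the lower bound in \eqref{phase} gives $\cF'(0)<0$. This proves statement (iv).

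\end{document}
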